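\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Induction from diagonal modules]{A short proof of the irreducibility
criterion for modules over affine Lie superalgebras induced from diagonal modules}
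\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, by a short argument, when a module over a basic classical affine
Lie superalgebra induced from a diagonal Heisenberg module of nonzero central
charge is irreducible. A theorem of Bezerra, Calixto, Futorny and Kashuba states
that this induction always preserves irreducibility. We show that the statement
has exceptions, caused by isotropic simple roots, describe them exactly, and prove
it in every other case. We do the same for its quantum analog in type $A$.
\end{abstract}

\maketitle

\section{Introduction}

Induction from the Heisenberg subalgebra $\cH$ is a basic source of irreducible
modules with infinite dimensional weight spaces over affine Lie algebras and
superalgebras. It attaches to an $\cH$-module $V$ and a weight $\lambda$ the
generalized imaginary Verma module $M(\lambda,V)$. For affine Lie algebras and
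nonzero central charge, this induction is known to preserve irreducibility for Fock
modules \cite{Fu}, for diagonal modules \cite{BBFK}, and for all weight modules
\cite{GKMOS}. For superalgebras, Fock modules were treated in \cite{CF}. The main
theorem of \cite{BCFK} (Theorems~1.1 and~3.3 there) asserts that $M(\lambda,V)$ is
irreducible for every irreducible diagonal $V$ of nonzero central charge.

That assertion is false as it stands: Example~\ref{ex} is a counterexample for
$\widehat{\fsl}(2|1)$. Our first theorem proves it in all cases in which it is true.
For a simple root $\alpha_i$, let $h_i$ be the coroot normalized by
$(h_i|\,\cdot\,)=\alpha_i$. If $V$ has central charge $a\neq0$, we call $\alpha_i$
\emph{exceptional} for $(\lambda,V)$ when
\begin{equation}\label{eq:exc}
\lambda(h_i)\in a\Z,\quad\text{and some nonzero $w\in V$ satisfies }
(h_i\otimes t^m)w=0\text{ for all }m\neq0 .
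\end{equation}
Such a root is isotropic, because $[h_i\otimes t,h_i\otimes t^{-1}]=(h_i|h_i)c$.

\begin{thm}\label{thm-1}
Let $V$ be a diagonal $\cH$-module of central charge $a=\lambda(c)\neq0$. Every
nonzero submodule of $M(\lambda,V)$ meets $1\otimes V$ nontrivially if and only if no
simple root is exceptional. In particular, $M(\lambda,V)$ is irreducible if and only
if $V$ is irreducible and no simple root is exceptional.
\end{thm}

The proof applies a simple root vector $x_i^+\otimes t^n$, with $|n|$ large, to a
singular vector $v$. The resulting terms have different eigenvalues for the number
operators of $\cH$, so they vanish separately. One of the equations obtained says that
the symbol of $v$ involves only simple root vectors. The others then say that a nonzero
coefficient of the symbol is killed by $h_i\otimes t^{m}$ for all large $|m|$. This is
absurd unless the roots involved are isotropic and mutually orthogonal, and in that case
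what remains is a first order differential equation.

Acting by root vectors of large degree is the common idea of the papers cited above.
Writing this action by means of partial derivatives is familiar from free field
realizations \cite{FKS}; see also \cite[Section~3]{FT}. The simplification here comes
from using the number operators together with the symbol. We need no order on roots or
monomials, as in \cite{BCFK,FT}, and no basis or classification of diagonal modules, as
in \cite{BCFK}. We also avoid the elimination argument of \cite{GKMOS}, which covers
non-diagonal modules but requires non-isotropic roots. Theorem~\ref{thm-1} uses only
the PBW theorem and the standard structure of basic classical Lie superalgebras.

The quantum statement \cite[Theorem~1.2]{BCFK} needs the same correction. Exceptional
roots are now defined by \eqref{eq:exc} with the Drinfeld generator $H_{i,m}$ in place of
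$h_i\otimes t^m$.

\begin{thm}\label{thm-2}
Let $\g=\fsl(n_0|n_1)$, let $V_q$ be a limit faithful diagonal module over the quantum
Heisenberg algebra, and let $\lambda$ be an integral weight with $\lambda(c)\neq0$. Every
nonzero submodule of $M_q(\lambda,V_q)$ meets $1\otimes V_q$ nontrivially if and only if
no simple root is exceptional. In particular, $M_q(\lambda,V_q)$ is irreducible if and
only if $V_q$ is irreducible and no simple root is exceptional.
\end{thm}

Here we specialize at $q=1$, following \cite{Lu,FGM,BCFK}. Like \cite{BCFK}, we quote
the triangular decomposition and the PBWD theorem for the quantum superalgebra.

\section{Preliminaries}

\subsection*{Notation}
Brackets are supercommutators, and partial derivatives in odd variables act from the
left. We write $\theta=z\frac{d}{dz}$. The empty product $1$ counts as a monomial.

\subsection{Affine Lie superalgebras}
Let $\g=\n^-\oplus\h\oplus\n^+$ be a basic classical Lie superalgebra with an even
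invariant form $(\cdot|\cdot)$ and an arbitrary system of simple roots $\alpha_i$,
$i\in I$. We include $\fgl(m|n)$, as well as $\fsl(n|n)$ and $\mathfrak{psl}(n|n)$ for
$n\geq2$. Choose generators $x_i^\pm$ of $\n^\pm$ with $(x_i^+|x_i^-)=1$. Then
\[
[x_i^+,x_j^-]=\delta_{ij}h_i,\qquad A_{ij}:=\alpha_j(h_i)=(h_i|h_j).
\]
The algebra $\g$ is graded by the free abelian group $Q$ on the symbols $\alpha_i$. For
$\fsl(n|n)$ and $\mathfrak{psl}(n|n)$ this grading comes from $\fgl(n|n)$. If
$\beta=\sum k_i\alpha_i$ with $k_i\geq0$, its height is $\sum k_i$, and
$\supp\beta=\{i\mid k_i>0\}$. We will use that
\begin{equation}\label{eq:inj}
y\mapsto\bigl([x_i^+,y]\bigr)_{i\in I}\quad\text{is injective on }\n^- .
\end{equation}
Indeed, the kernel generates an ideal contained in $\n^-$, whereas every nonzero ideal
of $\g$ meets $\h$.

Let $\gh=\g\otimes\C[t^{\pm1}]\oplus\C c\oplus\C d$ and $x_m=x\otimes t^m$. The element
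$c$ is central, $[d,x_m]=mx_m$, and $[x_m,y_n]=[x,y]_{m+n}+m\delta_{m,-n}(x|y)c$. Put
\[
\cH=\C c\oplus\C d\oplus\bigoplus_{m\neq0}\h\otimes t^m,\qquad
\cU^\pm=\n^\pm\otimes\C[t^{\pm1}],\qquad \cP=\h\oplus\cH\oplus\cU^+ .
\]

\subsection{Diagonal modules}\label{ss:diag}
Let $\ol\h$ be the quotient of $\h$ by the radical of the form. The radical is nonzero
only for $\fsl(n|n)$, and in that case, as in \cite{BCFK}, its nonzero modes are required
to act by zero. For each $k>0$ fix bases $\{\phi_{j,\pm k}\}_{j\in J}$ of
$\ol\h\otimes t^{\pm k}$ such that
\[
[\phi_{j,k},\phi_{l,-k}]=\delta_{jl}\,kc .
\]
The choice made in \cite{BCFK} is $\phi_{j,k}=h_{j,k}$ for $k>0$.
Theorem~\ref{thm-1} holds for every choice.

We call an $\cH$-module $V$ \emph{diagonal of central charge $a$} if $c$ acts by $a$ and
$V$ is generated by an eigenvector $v_0$ of $d$ such that
\[
\phi_{j,k}\phi_{j,-k}v_0=\mu_{j,k}v_0\qquad(j\in J,\ k>0)
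\]
for some scalars $\mu_{j,k}$. This covers all modules in \cite[Theorems~1.1
and~3.3]{BCFK}. In particular, if an irreducible graded module contains a common
eigenvector of the $\phi_{j,k}\phi_{j,-k}$, then any nonzero homogeneous component of
that vector can serve as $v_0$. We always assume $a\neq0$.

Let $V^N$ be the subspace generated from $v_0$ by the $\h\otimes t^m$ with $0<|m|\leq N$.
Then $V=\bigcup_N V^N$.

\begin{lem}\label{lem:sep}
Let $h\in\h$. The sum of the subspaces $\rho V^N$, where $\rho$ runs over the monomials
in the $h_m$ with $m>N$, is direct. The same holds for $m<-N$.
\end{lem}

\begin{proof}
The number operators $E_k=\sum_j\phi_{j,k}\phi_{j,-k}$ satisfy
$[E_k,h'_m]=-ma\,\delta_{k,|m|}h'_m$ on $V$, for all $h'\in\h$. Hence, for $k>N$, the
operator $E_k$ acts on $\prod_{m>N}h_{\pm m}^{\,e_m}V^N$ by the scalar
$\sum_j\mu_{j,k}\mp ka\,e_k$. These scalars determine the exponents $e_k$.
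\end{proof}

\subsection{A remark on differential equations}
The next lemma is needed only for isotropic roots. For Theorem~\ref{thm-1} the case
$\deg g=1$ suffices.

\begin{lem}\label{lem:ode}
Let $T_m$, $m\in\Z\setminus\{0\}$, be commuting operators on a vector space $W$, and let
$w=\sum_r w_rz^r\in W[z^{\pm1}]$ be nonzero and killed by all but finitely many $T_m$.
Suppose that
\[
g\Bigl(\theta+\sum_{m\neq0}T_mz^{-m}\Bigr)w=0
\]
for a monic polynomial $g$. Then there is a monomial $\rho$ in the $T_m$ such that
$\rho w$ is nonzero and is killed by every $T_m$.
\end{lem}

\begin{proof}
Each nonzero $\rho w$ satisfies the hypotheses. Replace $w$ by one for which the finite
set $\{m\mid T_mw\neq0\}$ is as small as possible. Suppose that this set contains a
positive integer, and let $m$ be the largest one. With $k=\deg g$, the coefficient of
$z^{r-km}$ in the equation shows that $T_m^kw_r\in\sum_{s<r}Rw_s$, where $R$ is the
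commutative algebra generated by all the $T_l$. By induction on $r$, a power of $T_m$
kills $w$. The last nonzero term of $w,T_mw,T_m^2w,\dots$ then contradicts minimality.
Negative integers are excluded symmetrically.
\end{proof}

\section{Induced $\gh$-modules}

Let $V$ be diagonal of central charge $a=\lambda(c)\neq0$. Let $\h$ act on $V$ by
$\lambda$ and $\cU^+$ by zero, and set
\[
M(\lambda,V)=U(\gh)\otimes_{U(\cP)}V=U\otimes V,\qquad\text{where } U=U(\cU^-).
\]
This module is $Q$-graded, and we write $M_\beta$ for its component of degree $-\beta$.
A vector is \emph{singular} if it is killed by all $x^+_{i,n}$.

\subsection{The action of simple root vectors}
Fix a homogeneous basis $\{y^b\}$ of $[\n^-,\n^-]$. The elements $x^-_{i,r}$ and $y^b_r$,
which we call \emph{variables}, form a basis of $\cU^-$. Filter $U$ by the length of
products. By the PBW theorem, $\operatorname{gr}U$ is the polynomial superalgebra in the
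variables.

Let $\partial_{i,r}$ be the superderivation of $U$ that sends $x^-_{i,r}$ to $1$ and the
other variables to $0$. It is well defined because this linear form vanishes on
$[\cU^-,\cU^-]$. The $\partial_{i,r}$ supercommute, and they induce the derivatives
$\partial/\partial x^-_{i,r}$ on $\operatorname{gr}U$. For $u\in U$ define $D_{i,n}(u)$ by
\begin{equation}\label{eq:action}
[x^+_{i,n},u]=D_{i,n}(u)+\sum_r\partial_{i,r}(u)\,\bigl(h_{i,n+r}+n\delta_{n,-r}c\bigr).
\end{equation}
For a product of variables, the Leibniz rule gives, with its usual signs,
\begin{equation}\label{eq:D}
\begin{split}
D_{i,n}(\xi_1\cdots\xi_p)={}&\sum_{k:\ \xi_k=y^b_r}
\pm\,\xi_1\cdots\xi_{k-1}\,[x_i^+,y^b]_{n+r}\,\xi_{k+1}\cdots\xi_p\\
&+\sum_{k:\ \xi_k=x^-_{i,r}}
\pm\,\xi_1\cdots\xi_{k-1}\,[h_{i,n+r},\,\xi_{k+1}\cdots\xi_p].
\end{split}
\end{equation}
Both sums lie in $U$, and the second has length at most $p-1$. So $D_{i,n}$ is an
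operator on $U$ that preserves the filtration, and
\begin{equation}\label{eq:grD}
\operatorname{gr}D_{i,n}=\sum_{b,r}[x_i^+,y^b]_{n+r}\,\frac{\partial}{\partial y^b_r}.
\end{equation}
We let $D_{i,n}$ and $\partial_{i,r}$ act on the first factor of $U\otimes V$.

\subsection{Irreducibility criterion}

\begin{prop}\label{prop:main}
Suppose that $\beta\neq0$ and that $M_\beta$ contains a nonzero singular vector $v$. Then
\begin{enumerate}
\item $A_{ij}=0$ for all $i,j\in\supp\beta$, including $i=j$;
\item $\alpha_i$ is exceptional for every $i\in\supp\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $N$ with $v\in U\otimes V^N$. Only finitely many $\partial_{i,r}v$ are
nonzero, so for $|n|\gg0$ formula \eqref{eq:action} gives
\[
0=x^+_{i,n}v=D_{i,n}v+\sum_r(1\otimes h_{i,n+r})\,\partial_{i,r}v .
\]
By Lemma~\ref{lem:sep} each term vanishes. Thus, for all $i$ and $r$,
\begin{equation}\label{eq:split}
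D_{i,n}v=0\quad(|n|\gg0),\qquad\qquad
(1\otimes h_{i,m})\,\partial_{i,r}v=0\quad(|m|\gg0).
\end{equation}

Let $p$ be the filtration degree of $v$, and let
$0\neq\sigma\in\operatorname{gr}_pU\otimes V$ be its symbol. The first equation in
\eqref{eq:split} and formula \eqref{eq:grD} give
\[
\sum_{b,r}[x_i^+,y^b]_{n+r}\,\frac{\partial\sigma}{\partial y^b_r}=0 .
\]
For $n\gg0$, the factors $[x_i^+,y^b]_{n+r}$ in this finite sum are linear in variables
that do not occur in $\sigma$, and different $r$ involve different variables. Hence
$\sum_b[x_i^+,y^b]\otimes\partial\sigma/\partial y^b_r=0$ for all $i$ and $r$. By
\eqref{eq:inj}, every $\partial\sigma/\partial y^b_r$ is zero. So $\sigma$ is a
polynomial in the $x^-_{i,r}$ alone.

Let $x^-_{i_1,r_1}\cdots x^-_{i_p,r_p}$ be a monomial occurring in $\sigma$. Then
$\{i_1,\dots,i_p\}=\supp\beta$, and
\[
v'=\partial_{i_1,r_1}\cdots\partial_{i_p,r_p}v\in 1\otimes V
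\]
is a nonzero multiple of its coefficient. Any one of these derivations may be applied
first, so the second equation in \eqref{eq:split} gives $h_{i,m}v'=0$ for
$i\in\supp\beta$ and $|m|\gg0$. Therefore $0=[h_{i,m},h_{j,-m}]v'=maA_{ij}v'$ for
$i,j\in\supp\beta$, which proves (1).

(2) Fix $i\in\supp\beta$. The component of $U$ of degree $-\beta$ is spanned by products
of the $x^-_{j,r}$ with $j\in\supp\beta$. By (1) these commute with all $h_{i,m}$, so
\eqref{eq:D} shows that $D_{i,n}v=0$ for \emph{every} $n$. Put
$w=\sum_r(\partial_{i,r}v)z^r$, which is nonzero since $v'\neq0$. By \eqref{eq:action},
\[
0=\sum_n(x^+_{i,n}v)\,z^{-n}
=\Bigl(\lambda(h_i)-a\theta+\sum_{m\neq0}(1\otimes h_{i,m})z^{-m}\Bigr)w .
\]
The operators $T_m=-a^{-1}(1\otimes h_{i,m})$ commute because $A_{ii}=0$, and almost all
of them kill $w$ by \eqref{eq:split}. Lemma~\ref{lem:ode} yields a nonzero solution
$\sum_r w'_rz^r$ of the same equation that is killed by all $T_m$. For this solution the
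equation reads $(\lambda(h_i)-ra)w'_r=0$. Choose $r$ with $w'_r\neq0$. Then
$\lambda(h_i)=ra$, and the $V$-components of $w'_r\in U\otimes V$ are killed by all
$h_{i,m}$, $m\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
The $x^+_{i,n}$ lower the height, so every nonzero submodule contains a nonzero singular
vector. The $Q$-homogeneous components of this vector are singular too. If no simple root
is exceptional, Proposition~\ref{prop:main} shows that the vector lies in $1\otimes V$.

Conversely, let $\alpha_i$ be exceptional, with $\lambda(h_i)=ra$ and $w$ as in
\eqref{eq:exc}. Then
\[
x^+_{j,n}(x^-_{i,r}\otimes w)=\delta_{ij}\,\delta_{n,-r}\,(\lambda(h_i)-ra)\,w=0 .
\]
So $x^-_{i,r}\otimes w$ is singular, and by the PBW theorem it generates a nonzero
submodule contained in $\bigoplus_{\beta\neq0}M_\beta$.

The last assertion follows, since $1\otimes V$ generates $M(\lambda,V)$, and a proper
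nonzero submodule $V'\subset V$ gives the proper nonzero submodule $U\otimes V'$.
\end{proof}

\subsection{Exceptional roots}
We first show that exceptional roots occur in the setting of \cite{BCFK}.

\begin{ex}\label{ex}
Let $\g=\fsl(2|1)$, with $A_{11}=2$, $A_{12}=-1$ and $A_{22}=0$. The bases used in
\cite{BCFK} are, for $k>0$,
\[
\phi_{1,k}=h_{1,k},\quad\phi_{2,k}=h_{2,k},\qquad
\phi_{1,-k}=-h_{2,-k},\quad\phi_{2,-k}=-h_{1,-k}-2h_{2,-k}.
\]
Let $V=\C[\phi_{1,k},\phi_{2,-k}\mid k>0]\,v_0$ be the module of central charge $a\neq0$
defined by $\phi_{1,-k}v_0=\phi_{2,k}v_0=dv_0=0$. It is one of the $\varphi$-Verma modules
of \cite{BCFK}, and it is diagonal with $\mu_{1,k}=0$ and $\mu_{2,k}=ka$. It is
irreducible because $\phi_{1,-k}$ and $\phi_{2,k}$ act as nonzero multiples of the partial
derivatives. But $h_{2,m}v_0=0$ for all $m\neq0$. So if $\lambda(h_2)=0$, the vector
$x^-_{2,0}\otimes v_0$ is singular and $M(\lambda,V)$ is reducible.
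\end{ex}

The argument of \cite{BCFK} breaks at Lemma~2.3 there, which is used to conclude that one
of the vectors $h_{j,\pm k}v_0$ is nonzero for a given $j$. Its proof needs $\phi_{j,-k}$
to occur in $h_{j,-k}$, but the coefficient in question is $A_{jj}$.

In the following situations no correction is needed.

\begin{cor}\label{cor}
Let $V$ be an irreducible diagonal module of central charge $a=\lambda(c)\neq0$. There are
no exceptional roots, and hence $M(\lambda,V)$ is irreducible, in each of these cases:
\begin{enumerate}
\item $\lambda(h_i)\notin a\Z$ for every isotropic simple root $\alpha_i$;
\item $V$ is the Fock module, that is, $(\h\otimes t^k)v_0=0$ for all $k>0$;
\item $\phi_{j,m}=b_j\otimes t^m$ for an orthonormal basis $\{b_j\}$ of $\ol\h$.
\end{enumerate}
\end{cor}

\begin{proof}
Case (1) is clear. The image of $h_i$ in $\ol\h$ is nonzero, so in case (2) the element
$h_{i,-1}$ acts injectively. In case (3), let $b_j$ occur in $h_i$, and let $w\in V^N$ be
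killed by $h_{i,\pm k}$ for some $k>N$. The vectors $\phi_{l,\pm k}w$, $l\in J$, lie in
distinct joint eigenspaces of the $\phi_{s,k}\phi_{s,-k}$, $s\in J$. Hence
$\phi_{j,\pm k}w=0$, and $kaw=[\phi_{j,k},\phi_{j,-k}]w=0$.
\end{proof}

\section{Generalized imaginary Verma modules for $U_q(\gh)$}

In this section $\g=\fsl(n_0|n_1)\neq\fsl(1|1)$. The simple roots are given by a sequence
of signs $s_1,\dots,s_{n_0+n_1}$, with $A_{ii}=s_i+s_{i+1}$ and $A_{i,i+1}=-s_{i+1}$. We
put $[k]=(q^k-q^{-k})/(q-q^{-1})$, and we let $\A\subset\C(q)$ be the ring of rational
functions regular at $q=1$.

\subsection{The superalgebra and its PBWD monomials}
Let $U_q(\gh)$ be the quantum affine superalgebra over $\C(q)$ in the Drinfeld
presentation, normalized as in \cite[Section~4.1]{BCFK}. Its generators are $X^\pm_{i,r}$,
$H_{i,m}$ ($m\neq0$), $K_i^{\pm1}$, $q^{\pm d}$ and the central $q^{\pm c}$. We will
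compute with the following relations:
\begin{gather}
[H_{i,m},H_{j,l}]=\delta_{m,-l}\frac{[mA_{ij}][mc]}{m},\qquad
[X^-_{i,r},X^-_{j,s}]=0\ \text{ if }A_{ij}=0,\label{eq:q1}\\
K_iX^-_{j,r}K_i^{-1}=q^{-A_{ij}}X^-_{j,r},\qquad
[H_{i,m},X^-_{j,r}]=-\frac{[mA_{ij}]}{m}\,q^{c(|m|-m)/2}X^-_{j,r+m},\label{eq:q2}\\
[X^+_{i,n},X^-_{j,r}]=\delta_{ij}\,
\frac{q^{nc}K^+_{i,n+r}-q^{rc}K^-_{i,n+r}}{q-q^{-1}},\label{eq:q3}
\end{gather}
where
\[
K_i^\pm(z)=\sum_{m\in\Z}K^\pm_{i,m}z^{-m}
=K_i^{\pm1}\exp\Bigl(\pm(q-q^{-1})\sum_{k>0}H_{i,\pm k}z^{\mp k}\Bigr).
\]
Let $\cU_q^\pm$ be generated by the $X^\pm_{i,r}$, and $\cU_q^0$ by the other generators.
We quote two structural facts from \cite[Theorem~5.7 and Remark~5.10]{Tsy21}, in the form
in which they are used in \cite[Section~4.2]{BCFK}; see also \cite{Zh}, and \cite{Tsy20}
for arbitrary Dynkin diagrams.
\begin{itemize}
\item[(T)] Multiplication $\cU_q^-\otimes\cU_q^0\otimes\cU_q^+\to U_q(\gh)$ is bijective.
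\item[(P)] For each positive root $\alpha$ and $r\in\Z$ there is an iterated
$q$-commutator $X_{-\alpha,r}$ of the $X^-_{i,s}$, whose defining expression gives at $q=1$
a root vector of $\cU^-$ of degree $-\alpha$ and loop degree $r$. The ordered monomials in
the $X_{-\alpha,r}$, with no odd factor repeated, span $\cU_q^-$. We call them PBWD
monomials.
\end{itemize}

\subsection{Quantum induced modules}
Let $\cH_q$ be generated by the $H_{i,m}$, $q^{\pm c}$ and $q^{\pm d}$. If $n_0\neq n_1$,
put $J=I$. If $n_0=n_1$, let $J$ be $I$ without its last element. In that case the elements
$\sum_i\frac{[m(s_1+\dots+s_i)]}{[m]}H_{i,m}$ commute with all $H_{j,l}$, and they are
required to act by zero, as in Section~\ref{ss:diag}. In both cases
$([kA_{ij}]/k)_{i,j\in J}$ is invertible over $\A$, since it is invertible at $q=1$.
Define $\phi_{j,\pm k}$ by
\[
H_{i,k}=\phi_{i,k},\qquad H_{i,-k}=\sum_{j\in J}\frac{[kA_{ij}]}{k}\,\phi_{j,-k}
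\qquad(i\in J,\ k>0).
\]
Then $[\phi_{j,k},\phi_{l,-k}]=\delta_{jl}[kc]$, and the operators $H_{i,m}$ ($i\in I$)
and $\phi_{j,m}$ ($j\in J$) have the same $\A$-span.

Diagonal $\cH_q$-modules $V_q$ are defined as in Section~\ref{ss:diag}, with $q^c$ acting
by $q^a$ for a nonzero integer $a$. Lemma~\ref{lem:sep} holds for monomials in the
$H_{i,m}$ with $i$ fixed: in its proof, replace $ka$ by $[ka]$. Following \cite{BCFK}, we
call $V_q$ \emph{limit faithful} if all $\mu_{j,k}$ lie in $\A$.

Let $\lambda(c)=a$ and $\lambda(h_i)\in\Z$. Let $K_i$ act on $V_q$ by $q^{\lambda(h_i)}$
and $X^+_{i,n}$ by zero. By (T), the module induced from $\cU_q^0\cU_q^+$ is
$M_q(\lambda,V_q)=\cU_q^-\otimes V_q$.

\subsection{$\A$-forms and the classical limit}
Assume that $V_q$ is limit faithful. Let $L$ be the $\A$-span of all products of the
$H_{i,m}$ applied to $v_0$, and let $\cU^-_\A$ be the $\A$-subalgebra generated by the
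$X^-_{i,r}$. A bar denotes reduction modulo $q-1$.

\begin{lem}\label{lem:limit}
The space $\ol L$ is a diagonal $\cH$-module of central charge $a$. The $\A$-module
$M_\A=\cU^-_\A\otimes_\A L$ is spanned by a basis of $M_q(\lambda,V_q)$ and is stable under
the $X^+_{i,n}$. There is an isomorphism of $Q$-graded spaces
$\ol{M_\A}\cong M(\lambda,\ol L)$ under which $X^+_{i,n}$ becomes $x^+_{i,n}$.
\end{lem}

\begin{proof}
Since $\mu_{j,k}\in\A$, the module $L$ is spanned by the vectors $\rho v_0$, where $\rho$
is a monomial in the $\phi_{j,m}$ containing no pair $\phi_{j,k},\phi_{j,-k}$. These
vectors have distinct joint eigenvalues for the $\phi_{j,k}\phi_{j,-k}$, so the nonzero
ones form a basis of both $L$ and $V_q$. The first assertion now follows from
\eqref{eq:q1}, with $d$ acting by the degree of $\rho$.

Let $\cF$ be the free $\A$-algebra on the symbols $X^-_{i,r}$, and consider the natural
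maps
\[
M_q(\lambda,V_q)\longleftarrow\cF\otimes_\A L\longrightarrow M(\lambda,\ol L).
\]
If $K_i$ acts by $q^l$, the fraction in \eqref{eq:q3} equals $[l+na]$ for $n+r=0$.
Otherwise it is a polynomial over $\A$ in the $H_{i,m}$, congruent to $H_{i,n+r}$ modulo
$q-1$. So \eqref{eq:q2} and \eqref{eq:q3} are commutation rules over $\A$ that reduce to
those of $\gh$. Moving $X^+_{i,n}$, and then the resulting $H_{i,m}$, to the right by these
rules defines an operator on $\cF\otimes_\A L$ that lifts both $X^+_{i,n}$ and $x^+_{i,n}$.
It remains to show that the PBWD monomials form an $\A$-basis of $\cU_\A^-$ and that
$X^-_{i,r}\mapsto x^-_{i,r}$ identifies $\ol{\cU^-_\A}$ with $U$.

Let $u\in\cF$ be homogeneous of height $p$ and vanish in $\cU_q^-$, and let $u'$ be its
image in $U$. Use the lifted operators in the case where $V_q$ is the Fock module. A
product of $p$ of them sends $u\otimes v_0$ to an element of $L$ that vanishes in $V_q$,
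hence to zero. So every product of $p$ operators $x^+_{i,n}$ kills $u'\otimes v_0$. By
Proposition~\ref{prop:main} and Corollary~\ref{cor}(2), there are no nonzero singular
vectors of positive height, so $u'=0$. Thus $q\mapsto1$, $X^-_{i,r}\mapsto x^-_{i,r}$
defines a homomorphism $\pi\colon\cU^-_\A\to U$.

The map $\pi$ sends the PBWD monomials to a PBW basis of $U$, so they are linearly
independent. By (P), any element of $\cU_\A^-$ is a $\C(q)$-combination of them. If some
coefficient had a pole at $q=1$, then multiplying by the least power of $q-1$ that clears
the poles and applying $\pi$ would give a nontrivial relation in the PBW basis. So the PBWD
monomials form an $\A$-basis, and $\pi$ induces the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
If $\alpha_i$ is exceptional, with $\lambda(h_i)=ra$ and $w$ killed by all $H_{i,m}$, then
$X^-_{i,r}\otimes w$ is singular by \eqref{eq:q3}. As in the proof of Theorem~\ref{thm-1},
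it remains to produce an exceptional root from a nonzero singular vector $v$ of degree
$-\beta\neq0$.

Rescale $v$ so that it lies in $M_\A$ and $\ol v\neq0$. By Lemma~\ref{lem:limit}, $\ol v$
is singular, so Proposition~\ref{prop:main}(1) gives $A_{ij}=0$ for all
$i,j\in\supp\beta$. Fix $i\in\supp\beta$. By \eqref{eq:q1}, the $X^-_{j,r}$ with
$j\in\supp\beta$ anticommute. They generate an exterior algebra, since their ordered
products are independent at $q=1$. By \eqref{eq:q2}, this algebra commutes with $K_i$ and
the $H_{i,m}$, and the $H_{i,m}$ commute with each other by \eqref{eq:q1}.

Put $w_r=\partial v/\partial X^-_{i,r}$ and $w(z)=\sum_rw_rz^r\neq0$. By \eqref{eq:q3}, the
equations $X^+_{i,n}v=0$ read
\begin{equation}\label{eq:qode}
q^{na}\sum_rK^+_{i,n+r}w_r=\sum_rq^{ra}K^-_{i,n+r}w_r\qquad(n\in\Z),
\end{equation}
where the operators act on the factor $V_q$. The left side vanishes for $n\ll0$ and the
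right side for $n\gg0$. Hence $K_i^+(z)w(z)$ and $K_i^-(z)w(q^az)$ are Laurent polynomials.

Choose $N$ such that $w(z)$ and $K_i^+(z)w(z)$ have coefficients in
$\cU_q^-\otimes V_q^N$, and write
\[
K_i^+(z)=\exp\Bigl((q-q^{-1})\sum_{m>N}H_{i,m}z^{-m}\Bigr)K'(z).
\]
The series $K'(z)$ is invertible and its coefficients preserve $V_q^N$. Expanding the
exponential and applying Lemma~\ref{lem:sep}, we get $H_{i,m}K'(z)w(z)=0$, and hence
$H_{i,m}w(z)=0$, for all $m>N$. Next, a Laurent polynomial is killed by $g(\theta)$ for some
monic polynomial $g$. From $K_i^+(z)^{-1}g(\theta)K_i^+(z)w(z)=0$ we obtain
\[
g\Bigl(\theta-(q-q^{-1})\sum_{m>0}mH_{i,m}z^{-m}\Bigr)w(z)=0 .
\]
The $H_{i,m}$ map solutions of \eqref{eq:qode} to solutions. So Lemma~\ref{lem:ode} lets us
replace $w(z)$ by a nonzero solution killed by all $H_{i,m}$ with $m>0$. The same argument
for $K_i^-(z)w(q^az)$ then gives a nonzero solution killed by all $H_{i,m}$, $m\neq0$. For
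this solution, \eqref{eq:qode} with $n=-r$ says that $[\lambda(h_i)-ra]\,w_r=0$. Hence
$\lambda(h_i)\in a\Z$, and $\alpha_i$ is exceptional.
\end{proof}

Exceptional roots occur in the quantum case as well. For $\fsl(2|1)$ we have
$H_{2,k}=\phi_{2,k}$ and $H_{2,-k}=-\frac{[k]}{k}\phi_{1,-k}$. The construction of
Example~\ref{ex} therefore gives an irreducible limit faithful module $V_q$, with
$\mu_{1,k}=0$ and $\mu_{2,k}=[ka]$, such that $M_q(\lambda,V_q)$ is reducible whenever
$\lambda(h_2)\in a\Z$.

\begin{thebibliography}{GKMOS}

\bibitem[BBFK]{BBFK} V.~Bekkert, G.~Benkart, V.~Futorny, I.~Kashuba,
\emph{New irreducible modules for Heisenberg and affine Lie algebras},
J. Algebra \textbf{373} (2013), 284--298.

\bibitem[BCFK]{BCFK} L.~Bezerra, L.~Calixto, V.~Futorny, I.~Kashuba,
\emph{Representations of affine Lie superalgebras and their quantization in type $A$},
arXiv:2202.04401. Statements and numbering refer to the arXiv version.

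\bibitem[CF]{CF} L.~Calixto, V.~Futorny,
\emph{Highest weight modules for affine Lie superalgebras},
Rev. Mat. Iberoam. \textbf{37} (2021), 129--160.

\bibitem[Fu]{Fu} V.~Futorny,
\emph{Imaginary Verma modules for affine Lie algebras},
Canad. Math. Bull. \textbf{37} (1994), 213--218.

\bibitem[FGM]{FGM} V.~Futorny, A.~Grishkov, D.~Melville,
\emph{Verma-type modules for quantum affine Lie algebras},
Algebr. Represent. Theory \textbf{8} (2005), 99--125.

\bibitem[FKS]{FKS} V.~Futorny, L.~K\v{r}i\v{z}ka, P.~Somberg,
\emph{Geometric realizations of affine Kac--Moody algebras},
J. Algebra \textbf{528} (2019), 177--216.

\bibitem[FT]{FT} V.~Futorny, S.~Tantubay,
\emph{Whittaker constructions for quantum affine algebras}, arXiv:2606.04554.

\bibitem[GKMOS]{GKMOS} M.~Guerrini, I.~Kashuba, O.~Morales, A.~de Oliveira, F.~J.~Santos,
\emph{Generalized imaginary Verma and Wakimoto modules}, arXiv:2201.07617.

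\bibitem[Lu]{Lu} G.~Lusztig,
\emph{Quantum deformations of certain simple modules over enveloping algebras},
Adv. Math. \textbf{70} (1988), 237--249.

\bibitem[Tsy20]{Tsy20} A.~Tsymbaliuk,
\emph{Shuffle algebra realizations of type $A$ super Yangians and quantum affine
superalgebras for all Cartan data}, arXiv:1909.13732.

\bibitem[Tsy21]{Tsy21} A.~Tsymbaliuk,
\emph{PBWD bases and shuffle algebra realizations for $U_v(L\mathfrak{sl}_n)$,
$U_{v_1,v_2}(L\mathfrak{sl}_n)$, $U_v(L\mathfrak{sl}(m|n))$ and their integral forms},
Selecta Math. (N.S.) \textbf{27} (2021), Paper 35.

\bibitem[Zh]{Zh} H.~Zhang,
\emph{Representations of quantum affine superalgebras}, arXiv:1309.5250.

\end{thebibliography}

\end{document}
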